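\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.45cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\numberwithin{figure}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{A short proof of the stability of the Betke--Weil inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Betke--Weil inequality $L(K)^2\ge 6\sqrt3\,A(K,-K)$ compares the perimeter of a
planar convex domain $K$ with the mixed area of $K$ and $-K$. Bartha, Bencs,
B\"or\"oczky and Hug gave a computer-assisted proof that a domain with small relative
deficit $\varepsilon$ is $400\sqrt\varepsilon$ close to a regular triangle. We derive
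both the inequality and its stability from two elementary estimates, one for a
circumscribed equiangular hexagon and one for an inscribed dodecagon. The argument needs
no computer, lowers the constant from $400$ to $30$, and applies to a larger range of
$\varepsilon$.
\end{abstract}

\section{Introduction}

A convex domain is a compact convex subset of $\R^2$ that has interior points. We denote
perimeter, area and mixed area by $L(\cdot)$, $A(\cdot)$ and $A(\cdot,\cdot)$ (see
Section~\ref{secmixed}). U.~Betke and W.~Weil \cite{BeW91} obtained two sharp upper
bounds for the mixed area in terms of perimeters. The first is $8A(K,M)\le L(K)L(M)$,
whose higher-dimensional and stability versions are due to K.~J.~B\"or\"oczky and D.~Hug
\cite{BH20}. The second, which is the subject of this note, concerns the pair $K,-K$.

\begin{theorem}[Betke, Weil (1991)]\label{thmBW}
Every convex domain $K\subset\R^2$ satisfies
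\begin{equation}\label{BW}
L(K)^2\ge 6\sqrt3\,A(K,-K).
\end{equation}
\end{theorem}

Betke and Weil identified the regular triangles as the only extremal polygons. That there
are no further extremal domains was shown thirty years later by F.~A.~Bartha, F.~Bencs,
K.~J.~B\"or\"oczky and D.~Hug, as a consequence of a stability theorem
\cite[Theorem~1.3]{BBBH}. Their theorem is the following statement with $2^{-28}$ in
place of $1/900$ and $400$ in place of $30$.

\begin{theorem}\label{thmstab}
Let $0\le\varepsilon\le 1/900$, and let $K\subset\R^2$ be a convex domain with
\begin{equation}\label{hyp}
L(K)^2\le(1+\varepsilon)\,6\sqrt3\,A(K,-K).
\end{equation}
Then some regular triangle $T$, with centroid $z$, satisfies
$$
T-z\subset K-z\subset\left(1+30\sqrt\varepsilon\right)(T-z).
$$
\end{theorem}

The order $\sqrt\varepsilon$ cannot be improved, as is shown in \cite{BBBH} by pushing
the midpoints of the sides of a regular triangle slightly outwards. Since
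$A(T,-T)=2A(T)$ for a triangle $T$, the case $\varepsilon=0$ gives the characterization
of the extremizers.

\begin{corollary}[Bartha, Bencs, B\"or\"oczky, Hug]
The convex domains attaining equality in \eqref{BW} are precisely the regular triangles.
\end{corollary}

The proof in \cite{BBBH}, which is the only earlier one known to us, has a local and a
global part. The local part attaches inscribed and circumscribed hexagons to a triangle
of maximal area in $K$. It rests on an inequality in five variables verified by interval
arithmetic, followed by a geometric analysis in six steps. The global part adapts the
deformations of polygons used by Betke and Weil.

From \cite{BBBH} we keep the plan of estimating the mixed area by a circumscribed hexagon
and the perimeter by an inscribed polygon. However, our hexagon is the intersection of
two oppositely oriented \emph{regular} triangles circumscribed about $K$, and we are free
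to rotate this pair. We first turn it until the two triangles have the same size. In this
position, Lemmas~\ref{lemhex} and~\ref{lemper} yield \eqref{BW} at once. We then turn it
by a further right angle. If \eqref{BW} is almost an equality, the same two lemmas show
that one triangle is now almost twice as large as the other, and this forces $K$ to fill
out nearly all of the smaller one. No result of \cite{BeW91} or \cite{BBBH} is used.

Two of the ingredients are classical for domains of constant width. J.~P\'al \cite{Pal20}
used such a rotation to circumscribe a regular hexagon about them, and G.~D.~Chakerian
\cite{Cha66} proved the Blaschke--Lebesgue theorem by bounding $A(K,-K)$ with the help of
this hexagon.

\section{Notation and basic facts}\label{secmixed}

We identify $\R^2$ with $\mathbb C$, so that $\langle x,y\rangle=\re(x\bar y)$, and we put
$$
\zeta=e^{i\pi/6}=\tfrac12\left(\sqrt3+i\right).
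$$
The support function of a convex domain $K$ is $h_K(u)=\max_{x\in K}\langle x,u\rangle$,
and $M\subset K$ is equivalent to $h_M\le h_K$. The mixed area is defined by
$A(K+M)=A(K)+2A(K,M)+A(M)$. It is positive on convex domains, and in each argument it is
translation invariant, positively homogeneous and increasing under inclusion. If the sides
of a convex polygon $P$ have exterior unit normals $\nu_k$ and lengths $\ell_k$, then
Minkowski's formula gives
\begin{equation}\label{Mink}
A(P,-P)=\frac12\sum_k \ell_k\,h_P(-\nu_k).
\end{equation}
These facts can be found in R.~Schneider \cite[Sections~1.7 and~5.1]{Sch14}.

From now on, $K$ is a convex domain. For a unit vector $u$, let $\Delta(u)$ be the regular
triangle circumscribed about $K$ with exterior normals $u,\zeta^4u,\zeta^8u$. The signed
distances from any point to the sides of a regular triangle add up to its height, so the
height of $\Delta(u)$ is
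$$
s(u)=h_K(u)+h_K(\zeta^4u)+h_K(\zeta^8u)>0.
$$
We describe the pair $\Delta(u),\Delta(-u)$ by the translation invariant quantities
$$
W(u)=s(u)+s(-u)=\sum_{k=0}^5h_K(\zeta^{2k}u)
\qquad\text{and}\qquad
t(u)=2-\frac{s(-u)}{s(u)}.
$$
They are related by
\begin{equation}\label{Wts}
W(-u)=W(u)=(3-t(u))\,s(u).
\end{equation}

\section{Two auxiliary results for associated polygons}\label{secaux}

The first lemma bounds the mixed area from above. It also shows that $t(u)$ controls the
distance between $K$ and $\Delta(u)$.

\begin{lemma}\label{lemhex}
Let $u$ be a unit vector, and write $\Delta=\Delta(u)$, $s=s(u)$ and $t=t(u)$. Then
$t\ge0$ and
\begin{equation}\label{hex}
6\sqrt3\,A(K,-K)\le 4\left(3-3t+t^2\right)s^2.
\end{equation}
Moreover, if $t<\frac13$ and $z$ is the centroid of $\Delta$, then
\begin{equation}\label{incl}
(1-3t)(\Delta-z)\subset K-z\subset\Delta-z.
\end{equation}
\end{lemma}

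\begin{proof}
We may assume that $z=0$. Let $u_1,u_2,u_3$ be the exterior unit normals of $\Delta$, let
$v_j=-\frac23su_j$ be the opposite vertices, and let $a=2s/\sqrt3$ be the side length. As
$\Delta$ is circumscribed about $K$, there are $t_1,t_2,t_3\in[0,1]$ such that
$$
h_K(u_j)=\tfrac13s,\qquad h_K(-u_j)=\left(\tfrac23-t_j\right)s.
$$
Summing the second relation over $j$, we find that $t=t_1+t_2+t_3\ge0$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\draw[dashed] (0,0)--(6,0)--(3,5.196)--cycle;
\filldraw[fill=gray!20] (2.7,0)
 .. controls (3.5,0) and (4.35,0.26) .. (4.65,0.779)
 .. controls (4.95,1.299) and (4.785,2.104) .. (4.425,2.728)
 .. controls (4.065,3.352) and (3.5,3.897) .. (3,3.897)
 .. controls (2.5,3.897) and (1.865,3.23) .. (1.425,2.468)
 .. controls (0.985,1.706) and (0.7,0.866) .. (0.9,0.52)
 .. controls (1.1,0.173) and (1.9,0) .. (2.7,0);
\draw[thick] (1.2,0)--(4.2,0)--(5.1,1.559)--(3.75,3.897)
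 --(2.25,3.897)--(0.6,1.039)--cycle;
\node at (2.9,1.7) {$K$};
\node at (0.56,0.32) {\small $C_1$};
\node at (5.1,0.5) {\small $C_2$};
\node at (3,4.3) {\small $C_3$};
\node[left] at (0,0) {$v_1$};
\node[right] at (6,0) {$v_2$};
\node[above] at (3,5.196) {$v_3$};
\node[below] at (0.6,0) {\small $t_1a$};
\node[below] at (2.7,0) {\small $(1-t_1-t_2)a$};
\node[below] at (5.1,0) {\small $t_2a$};
\end{tikzpicture}
\caption{The triangle $\Delta$ (dashed), its corners $C_j$, and the hexagon $H$ (bold).}
\label{fig}
\end{figure}

The supporting line of $K$ with exterior normal $-u_j$ cuts off from $\Delta$ the corner
$C_j=(1-t_j)v_j+t_j\Delta$, a regular triangle of side length $t_ja$ (see
Figure~\ref{fig}). The corners do not overlap, because $K$ meets every side of $\Delta$.
Hence the hexagon $H=\Delta(u)\cap\Delta(-u)\supset K$ has a side of length $t_ja$ with
normal $-u_j$ and a side of length $(1-t+t_j)a$ with normal $u_j$, where length zero is
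allowed. Since $h_H(\pm u_j)=h_K(\pm u_j)$, monotonicity and \eqref{Mink} give
\begin{align*}
A(K,-K)\le A(H,-H)
&=\frac{as}2\sum_{j=1}^3\left[\tfrac13t_j+(1-t+t_j)\left(\tfrac23-t_j\right)\right]\\
&=\frac{s^2}{\sqrt3}\left(2-2t+t^2-t_1^2-t_2^2-t_3^2\right).
\end{align*}
Now \eqref{hex} follows from $t_1^2+t_2^2+t_3^2\ge t^2/3$.

For \eqref{incl}, let $\nu$ be any unit vector, and choose $j$ with
$\langle v_j,\nu\rangle=h_\Delta(\nu)$. Since $K$ meets $C_j$ and
$-\Delta\subset2\Delta$, we have
$$
h_K(\nu)\ge\min_{x\in C_j}\langle x,\nu\rangle
=(1-t_j)h_\Delta(\nu)-t_jh_\Delta(-\nu)
\ge(1-3t_j)h_\Delta(\nu)\ge(1-3t)h_\Delta(\nu).
$$
Thus $(1-3t)\Delta\subset K$ if $t<\frac13$.
\end{proof}

The second lemma bounds the perimeter from below.

\begin{lemma}\label{lemper}
For every unit vector $u$,
\begin{equation}\label{per}
L(K)^2\ge W(u)^2+\left(2W(iu)-\sqrt3\,W(u)\right)^2.
\end{equation}
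\end{lemma}

\begin{proof}
After a rotation, we have $u=1$. For $k\in\mathbb Z/12\mathbb Z$, choose a point
$x_k\in\partial K$ with exterior normal $\zeta^k$, that is, with
$\re(\zeta^{-k}x_k)=h_K(\zeta^k)$. As $i=\zeta^3$, the sums
$$
p=\sum_{k\text{ even}}\zeta^{-k}x_k,\qquad q=\sum_{k\text{ odd}}\zeta^{-k}x_k
$$
satisfy $\re p=W(1)$ and $\re q=W(i)$. Shifting the index, we also get
$$
\sum_{k\text{ even}}\zeta^{-k}(x_{k\pm1}-x_k)=\zeta^{\pm1}q-p.
$$
The points $x_0,\ldots,x_{11}$, some of which may coincide, lie on $\partial K$ in this
cyclic order, so the dodecagon they span has perimeter at most $L(K)$. By the triangle
inequality,
\begin{align*}
L(K)&\ge\sum_{k\text{ even}}|x_{k+1}-x_k|+\sum_{k\text{ even}}|x_{k-1}-x_k|\\
&\ge|\zeta q-p|+|\zeta^{-1}q-p|=|\zeta q-p|+|\zeta\bar q-\bar p|\\
&\ge2\,|\zeta\re q-\re p|=\left|2W(i)-\left(\sqrt3-i\right)W(1)\right|.
\end{align*}
Squaring gives \eqref{per}.
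\end{proof}

\section{Proofs of Theorems~\ref{thmBW} and~\ref{thmstab}}\label{secproof}

Both statements are invariant under scaling, so we assume that $6\sqrt3\,A(K,-K)=1$.

\begin{proof}[Proof of Theorem~\ref{thmBW}]
The function $u\mapsto s(u)-s(-u)$ is continuous and odd on the unit circle, and hence it
vanishes at some $u$. For this $u$ we have $t(u)=1$, and \eqref{hex} reads
$1\le4s(u)^2=W(u)^2$. Together with \eqref{per}, this yields
\begin{equation}\label{chain}
1\le W(u)^2\le W(u)^2+\left(2W(iu)-\sqrt3\,W(u)\right)^2\le L(K)^2,
\end{equation}
which proves \eqref{BW}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmstab}]
Let $u$ be as in \eqref{chain}. Since $L(K)^2\le1+\varepsilon$ by \eqref{hyp}, we have
$W(u)\le\sqrt{1+\varepsilon}\le 1+\varepsilon/2$ and
$2W(iu)-\sqrt3\,W(u)\le\sqrt\varepsilon$. Using $\sqrt\varepsilon\le\frac1{30}$ and
$\frac1{60}+\frac1{\sqrt3}<\frac58$, we obtain
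\begin{equation}\label{Wsmall}
\frac2{\sqrt3}\,W(iu)\le1+\frac\varepsilon2+\frac{\sqrt\varepsilon}{\sqrt3}
\le1+\frac58\sqrt\varepsilon.
\end{equation}

Choose $w\in\{iu,-iu\}$ with $s(w)\le s(-w)$. Then $W(w)=W(iu)$, and $t=t(w)$ lies in
$[0,1]$. We apply \eqref{hex} in the direction $w$ and substitute $s(w)=W(w)/(3-t)$ from
\eqref{Wts}. This gives
$$
\frac3{4W(w)^2}\le\frac{3(3-3t+t^2)}{(3-t)^2}=1-\frac{t(3-2t)}{(3-t)^2}\le1-\frac t4,
$$
where the last step holds because $4(3-2t)-(3-t)^2=(1-t)(3+t)\ge0$. By \eqref{Wsmall},
the left side is at least
$\left(1+\frac58\sqrt\varepsilon\right)^{-2}\ge1-\frac54\sqrt\varepsilon$. Therefore
$$
t\le5\sqrt\varepsilon\le\frac16,
\qquad\text{and hence}\qquad
\frac1{1-3t}\le1+6t\le1+30\sqrt\varepsilon.
$$
Let $z$ be the centroid of $\Delta(w)$. According to \eqref{incl}, the regular triangle
$T=z+(1-3t)(\Delta(w)-z)$, which also has centroid $z$, satisfies
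\[
T-z\subset K-z\subset\frac1{1-3t}\,(T-z)\subset\left(1+30\sqrt\varepsilon\right)(T-z).
\qedhere
\]
\end{proof}

\begin{thebibliography}{9}

\bibitem{BBBH}
F.~A.~Bartha, F.~Bencs, K.~J.~B\"or\"oczky, D.~Hug:
Extremizers and stability of the Betke--Weil inequality.
Michigan Math. J. 74 (2024), 45--71. arXiv:2103.11672.

\bibitem{BeW91}
U.~Betke, W.~Weil:
Isoperimetric inequalities for the mixed area of plane convex sets.
Arch. Math. 57 (1991), 501--507.

\bibitem{BH20}
K.~J.~B\"or\"oczky, D.~Hug:
A reverse Minkowski-type inequality.
Proc. Amer. Math. Soc. 148 (2020), 4907--4922. arXiv:1909.00782.

\bibitem{Cha66}
G.~D.~Chakerian:
Sets of constant width.
Pacific J. Math. 19 (1966), 13--21.

\bibitem{Pal20}
J.~P\'al:
\"Uber ein elementares Variationsproblem.
Danske Vid. Selsk. Mat.-Fys. Medd. 3 (1920), no.~2.

\bibitem{Sch14}
R.~Schneider:
Convex Bodies: The Brunn--Minkowski Theory.
Second expanded edition, Cambridge University Press, 2014.

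\end{thebibliography}

\end{document}
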